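\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Short Proofs of the Gradient Estimates for the Perfect and Insulated
Conductivity Problems with Multiple Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Bao, Li and Yin on
the electric field between closely spaced inclusions in $\mathbb{R}^n$, $n\ge2$.
For any number of perfect conductors, the optimal upper bound follows from one
truncated test function and one radial barrier, and convexity is not used. For
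insulators in an anisotropic medium with H\"older coefficients, normalizing the
coefficients before reflecting the solution removes the need for the
Li--Nirenberg estimate.
\end{abstract}

\section{Introduction}

In this paper we reprove the gradient estimates of Bao, Li and Yin \cite{BLY2}
for a medium containing $m\ge2$ strictly convex inclusions. Their main theorem
concerns perfect conductors. It bounds the field between two of them, at
distance $\eps$, by a multiple of $\eps^{-1/2}$ if $n=2$, of
$(\eps|\ln\eps|)^{-1}$ if $n=3$, and of $\eps^{-1}$ if $n\ge4$, however small
the other gaps may be. For two inclusions these rates and their optimality were
known from \cite{AKL,AKLLL,Yu,BLY1}. The second theorem of \cite{BLY2} gives the
bound $\eps^{-1/2}$ for insulators. When the conductivities stay away from $0$
and $\infty$, the field does not blow up, by Li--Vogelius \cite{LV} and
Li--Nirenberg \cite{LN}.

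For perfect conductors, the difficulty is to estimate the difference between the
potentials of two neighboring inclusions. In \cite{BLY2} the solution is split
into $m+1$ harmonic functions, the entries and row sums of the resulting
$m\times m$ linear system are estimated from both sides, and the system is
analyzed through Cramer's rule and inequalities between minors. Sherman and
Weinkove \cite{SW} use the corresponding $2\times2$ system for two inclusions of
more general shape. A second approach, which combines barriers in the gap with a
balance of fluxes and also gives asymptotics, was developed by Gorb and Novikov
\cite{GN} and by Ciraolo and Sciammetta \cite{CS}; see \cite{G} for several
particles.

Our proof truncates the solution between the two potentials in question. The
truncation is still constant on \emph{every} inclusion, so after a cut-off near
the outer boundary it is an admissible test function. Its energy is then at most
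linear in the potential difference, while the gap forces it to be at least
quadratic. This proves the estimate with no auxiliary boundary value problems,
no linear algebra and no information about the other gaps. Testing with
truncations is a classical device \cite{St,BG}. The reduction to the potential
difference and the lower bound for the energy along segments crossing the gap
come from \cite{BLY1}. We pass to the gradient by a radial barrier on a touching
ball, as is done in \cite{GN,CS}.

For insulators, the proof in \cite{BLY2} flattens the gap and reflects the
solution repeatedly. The reflected coefficients jump across many hyperplanes,
and the proof is completed by the Li--Nirenberg estimate for layered media
\cite[Proposition 4.1]{LN}. Weinkove \cite{W} found a maximum principle proof
for two equal balls; see \cite{Ma,Ch} for further work along this line. These
papers treat the Laplacian. The method of \cite{W} differentiates the equation,
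so it does not apply to the $C^\alpha$ coefficients of \cite{BLY2}. For $n\ge3$
the exponent $1/2$ has since been improved \cite{LY,DLY}, a question that we do
not consider.

We keep the flattening and the reflections of \cite{BLY2}, but before reflecting
we make the coefficient matrix equal to the identity at the point under study.
Reflections preserve the identity matrix, so the extended coefficients are
H\"older continuous \emph{at that point}. One comparison with harmonic functions
then suffices. This comparison goes back to Campanato \cite{Ca}. The form used
here, together with the affine normalization, is familiar from the theory of
almost minimizers \cite{DT,DEST,JPS}.

\section{Set-up and statement of the results}

The hypotheses are those of \cite{BLY2}. Let $n\ge2$ and $0<\alpha<1$. Let
$\Omega\subset\mathbb{R}^n$ be a domain and let $D_1,\dots,D_m\subset\Omega$ be
strictly convex open sets, all with $C^{2,\alpha}$ boundaries. We assume that
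the principal curvatures of each $\partial D_i$ are at least $\kappa_0>0$ and
that
\begin{equation}\label{geom}
\eps_{ij}:=\dist(D_i,D_j)>0\ \ (i\ne j),\qquad
\dist(D_i,\partial\Omega)>r_0,\qquad \operatorname{diam}\Omega<1/r_0 .
\end{equation}
The $C^{2,\alpha}$ norms of the $\partial D_i$ are bounded independently of the
$\eps_{ij}$. Hence there is $r_*>0$, depending only on $n$ and this bound, such
that
\begin{equation}\label{ball}
\text{each $p\in\partial D_i$ lies on the boundary of a ball of radius $r_*$
contained in $D_i$.}
\end{equation}
Let $x^0_{ij}$ be the midpoint of the shortest segment joining $\overline D_i$
to $\overline D_j$. Fix $\delta\in(0,1/4)$ such that
\begin{equation}\label{delta}
\text{if $\eps_{ij}<2\delta$, then $B(x^0_{ij},2\delta)$ lies in $\Omega$ and
meets no $D_k$ with $k\ne i,j$.}
\end{equation}
One can choose $\delta$ in terms of $r_0$ and $r_*$ alone; see the Appendix. We
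write $\widetilde\Omega=\Omega\setminus\bigcup_i\overline D_i$, $B_s=B(0,s)$ and
$x=(x_1,x')\in\mathbb{R}\times\mathbb{R}^{n-1}$.

The perfect conductivity problem asks for $u\in H^1(\Omega)$ and constants
$C_1,\dots,C_m$ with
\begin{equation}\label{perfect}
\left\{\begin{aligned}
&\Delta u=0 &&\text{in }\widetilde\Omega,\\
&u=C_i &&\text{on }\overline D_i,\quad 1\le i\le m,\\
&\int_{\partial D_i}\frac{\partial u}{\partial\nu}\Big|_+=0
&&\text{for }1\le i\le m,\\
&u=\varphi &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where the normal derivative is taken from outside $D_i$. Set
\[
\rho_2(\eps)=\frac1{\sqrt\eps},\qquad \rho_3(\eps)=\frac1{\eps|\ln\eps|},\qquad
\rho_n(\eps)=\frac1\eps\quad(n\ge4).
\]

\begin{thm}[{\cite[Theorem 1.1]{BLY2}}]\label{thm1}
Let $u\in H^1(\Omega)$ solve \eqref{perfect} with
$\varphi\in L^\infty(\partial\Omega)$. Whenever $\eps_{ij}<\delta$,
\[
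\|\nabla u\|_{L^\infty(\widetilde\Omega\cap B(x^0_{ij},\delta))}
\le C\rho_n(\eps_{ij})\|\varphi\|_{L^\infty(\partial\Omega)},
\]
where $C$ depends only on $n$, $r_0$, $r_*$ and $\delta$.
\end{thm}

\begin{rem}
The constant does not involve $m$, $\kappa_0$ or the smoothness of
$\partial\Omega$, and the proof does not use convexity.
\end{rem}

The result for insulators is local. Put $\eps=\eps_{12}$ and choose coordinates
in which the closest points of the two inclusions are
\begin{equation}\label{coord}
(\eps/2,0')\in\partial D_1,\qquad(-\eps/2,0')\in\partial D_2 .
\end{equation}
For a radius $r$ determined by the $C^{2,\alpha}$ norms of $\partial D_1$ and
$\partial D_2$, the gap between them is
\[
\mathcal O(r)=\{x:\ -\eps/2-g(x')<x_1<\eps/2+f(x'),\ |x'|<r\}.
\]
Here $f$, $g$ and their gradients vanish at $0'$, and
\begin{equation}\label{fg}
\kappa_0I\le D^2f\le KI,\qquad \kappa_0I\le D^2g\le KI\qquad\text{for }|x'|<r,
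\end{equation}
with $K$ determined by the same norms. Let $A(x)$ be a symmetric matrix with
$A\ge\lambda I$, $\lambda>0$, and
$\|A\|_{C^\alpha(\overline{\mathcal O(r)})}\le\Lambda$. We consider weak
solutions of $\operatorname{div}(A\nabla u)=0$ with $A\nabla u\cdot\nu=0$ on the
two graphs. That is,
\begin{equation}\label{insulated}
\int_{\mathcal O(r)}A\nabla u\cdot\nabla\psi=0\quad\text{for all
$\psi\in H^1(\mathcal O(r))$ vanishing near $\{|x'|=r\}$.}
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{BLY2}}]\label{thm2}
Let $u\in H^1(\mathcal O(r))$ satisfy \eqref{insulated}. Then
\[
|\nabla u(x)|\le\frac{C\|u\|_{L^\infty(\mathcal O(r))}}{\sqrt{\eps+|x'|^2}}
\qquad\text{for }x\in\mathcal O(r/2),
\]
where $C$ depends only on $n$, $\alpha$, $\kappa_0$, $K$, $r_0$, $r$, $\lambda$
and $\Lambda$.
\end{thm}

\begin{rem}
The global bounds in \cite[Corollaries 1.1 and 1.2]{BLY2} follow from these
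theorems and standard estimates away from the gaps, as in that paper. It is also
remarked there that Theorem \ref{thm2} extends to elliptic systems. Our
normalization is specific to a single equation and does not give that extension.
\end{rem}

Regularity theory \cite{GT} enters only qualitatively: the solution of
\eqref{perfect} is $C^1$ up to each $\partial D_i$ from outside, and a solution
of \eqref{insulated} is $C^1$ in the interior of $\mathcal O(r)$. Theorem
\ref{thm1} is proved in Section 2 and Theorem \ref{thm2} in Section 3. The
Appendix checks two elementary points about the set-up.

\section{The perfect conductivity problem}

Let $u$ solve \eqref{perfect} and put $M=\|\varphi\|_{L^\infty(\partial\Omega)}$.
By Green's formula (see the Appendix),
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\psi=0\quad\text{for all $\psi\in H^1_0(\Omega)$
that are constant on each $D_k$.}
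\end{equation}
The choices $\psi=(\pm u-M)^+$ show that $|u|\le M$.

We may assume that $\{i,j\}=\{1,2\}$, that $\eps=\eps_{12}<\delta$ and that
\[
t:=C_1-C_2\ge0 .
\]
We use the coordinates \eqref{coord}, so $x^0_{12}=0$. Set
$\tau=\min\{r_*,\delta/4\}$; then \eqref{ball} also holds with radius $\tau$.
In this section $C$ depends only on $n$, $r_0$, $r_*$ and $\delta$.

\subsection{The potential difference}

\begin{prop}\label{prop}
We have $t\le C\eps\rho_n(\eps)M$.
\end{prop}

\begin{proof}
Define
\[
T(s)=\min\{(s-C_2)^+,\,t\},\qquad F(s)=\int_0^sT,\qquad v=T(u).
\]
The function $v\in H^1(\Omega)$ is constant on each inclusion, with $v=t$ on
$\overline D_1$ and $v=0$ on $\overline D_2$. Moreover, almost everywhere,
\[
\nabla u\cdot\nabla v=|\nabla v|^2,\qquad v\nabla u=\nabla F(u),\qquad
|F(u)|\le tM .
\]
The set $B_\delta\cup\bigcup_kD_k$ has distance at least $\min\{\delta,r_0\}$
from $\partial\Omega$, and $\operatorname{diam}\Omega<1/r_0$. So there is a
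nonnegative $\eta\in C_c^\infty(\Omega)$, equal to $1$ on this set, with
$\int|\Delta\eta|\le C$. Taking $\psi=\eta v$ in \eqref{weak} gives
\begin{equation}\label{upper}
\int_{B_\delta}|\nabla v|^2\le\int_\Omega\eta|\nabla v|^2
=-\int_\Omega\nabla F(u)\cdot\nabla\eta=\int_\Omega F(u)\Delta\eta\le CtM .
\end{equation}

For the lower bound, note that the $x_1$-axis is normal to both boundaries at
the points \eqref{coord}. Hence $D_1$ and $D_2$ contain the balls of radius
$\tau$ centered at $(\eps/2+\tau,0')$ and $(-\eps/2-\tau,0')$, respectively. For
$|x'|<\tau$ put $\ell(x')=\eps+2|x'|^2/\tau$. The points $(\pm\ell(x')/2,x')$
lie in the closures of these balls, because
$(\tau-|x'|^2/\tau)^2+|x'|^2\le\tau^2$. The segment joining them lies in
$B_\delta$, because $\eps/2+2\tau<\delta$. Along this segment $v$ changes by
$t$, so the integral of $|\partial_1v|^2$ over it is at least $t^2/\ell(x')$, by
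the Cauchy--Schwarz inequality. Since $\ell(\tau y')\le2|y'|^2$ for
$\sqrt\eps<|y'|<1$, we obtain
\begin{equation}\label{lower}
\int_{B_\delta}|\nabla v|^2\ge t^2\int_{|x'|<\tau}\frac{dx'}{\ell(x')}
\ge\frac{t^2}{C}\int_{\sqrt\eps}^1s^{n-4}\,ds\ge\frac{t^2}{C\eps\rho_n(\eps)} ,
\end{equation}
where the last step uses $\eps<1/4$. Now compare \eqref{upper} with
\eqref{lower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Put $L=t/\eps+2M/\tau$. Since $\rho_n(\eps)\ge1$, Proposition \ref{prop} gives
$L\le C\rho_n(\eps)M$. It therefore suffices to show that
\begin{equation}\label{goal}
|\nabla u(x)|\le4n^2L\qquad\text{for }x\in\widetilde\Omega\cap B_\delta .
\end{equation}
We use the interior estimate $|\nabla H(x)|\le\frac nd\sup_{B(x,d)}|H|$, valid
for $H$ harmonic in $B(x,d)$.

Let $d=\dist(x,D_1\cup D_2)$. If $d\ge\tau/2$, then
$B(x,\tau/2)\subset\widetilde\Omega$ by \eqref{delta}, and
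$|\nabla u(x)|\le2nM/\tau\le nL$.

Suppose that $d<\tau/2$. Choose $k\in\{1,2\}$ and $p\in\partial D_k$ with
$|x-p|=d$, and a ball $B(z,\tau)\subset D_k$ with $p$ on its boundary. Set
\[
U=\widetilde\Omega\cap B(z,2\tau),\qquad s(y)=|y-z|-\tau,\qquad
\beta(y)=2\tau\Big(1-\frac{\tau^n}{|y-z|^n}\Big).
\]
On $\overline U$, the function $s$ is the distance to $B(z,\tau)$ and satisfies
$0\le s\le\tau$. Since $1-a\le1-a^n\le n(1-a)$ for $0\le a\le1$, we have
$s\le\beta\le2ns$ there. Also $\Delta\beta<0$, as
$\Delta|y|^{-n}=2n|y|^{-n-2}$.

Because $\overline U\subset B(x,4\tau)\subset B_{2\delta}$, the boundary of $U$
consists of at most three parts.
\begin{itemize}
\item On $\partial D_k$ we have $u-C_k=0$.
\item On $\partial D_{3-k}$ we have $|u-C_k|=t$ and $s\ge\eps$.
\item On $\partial B(z,2\tau)$ we have $|u-C_k|\le2M$ and $s=\tau$.
\end{itemize}
Thus $|u-C_k|\le Ls\le L\beta$ on $\partial U$, and the maximum principle gives
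\[
|u-C_k|\le L\beta\le2nLs\qquad\text{in }U.
\]
The ball $B(x,d)$ lies in $U$, and $s\le2d$ on it. The interior estimate for
$H=u-C_k$ now gives \eqref{goal}. \qed

\begin{rem}
The same proof covers the flatter gaps discussed in \cite[Section 2]{BLY2}.
Suppose that the width of the gap over $x'$ is at most
$\eps+\lambda_2|x'|^{2l}$ in a fixed neighborhood of $0'$, and use this width
as $\ell(x')$ in \eqref{lower}. Then \eqref{goal} gives the rates
$\eps^{-(n-1)/(2l)}$, $(\eps|\ln\eps|)^{-1}$ and $\eps^{-1}$ for $n-1<2l$,
$n-1=2l$ and $n-1>2l$, respectively.
\end{rem}

\section{The insulated conductivity problem}

We first work in a slab, by which we mean the open region between two parallel
hyperplanes. Its width and direction are arbitrary. For matrices, $|\cdot|$
denotes the operator norm.

\begin{lem}\label{slab}
Let $S$ be a slab containing $0$, and let $b$ be a measurable symmetric matrix
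function on $S\cap B_\sigma$ with
\[
N^{-1}I\le b(0)\le NI,\qquad |b(y)-b(0)|\le N|y|^\alpha .
\]
Let $w\in H^1(S\cap B_\sigma)$ be bounded and $C^1$ near $0$, and suppose that
\begin{equation}\label{slabeq}
\int_{S\cap B_\sigma}b\nabla w\cdot\nabla\psi=0\qquad\text{for all }
\psi\in C_c^\infty(B_\sigma).
\end{equation}
Then $|\nabla w(0)|\le C\|w\|_{L^\infty(S\cap B_\sigma)}$, where $C$ depends
only on $n$, $\alpha$, $N$ and $\sigma$.
\end{lem}

\begin{proof}
\emph{Normalization.} The substitution $y=\theta\,b(0)^{1/2}z$ takes slabs to
slabs. It preserves the form of \eqref{slabeq}, with $b$ replaced by
$b(0)^{-1/2}\,b\,b(0)^{-1/2}$. Choosing $\theta=\theta(\alpha,N,\sigma)>0$
small, we may therefore assume that
\[
\sigma=2,\qquad |b(z)-I|\le\tfrac14|z|^\alpha .
\]

\emph{Reflection.} Repeated reflection in the faces of $S$ tiles $\mathbb{R}^n$
by slabs $S_l$, $l\in\mathbb{Z}$, with $S_0=S$. Let
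$\pi:\mathbb{R}^n\to\overline S$ be the corresponding folding map. It is
continuous, and on $S_l$ it equals a rigid motion $\pi_l$ with orthogonal linear
part $Q_l$. Hence it is $1$-Lipschitz, and $\pi(0)=0$ gives $|\pi(z)|\le|z|$. In
$B_2$ define
\[
W=w\circ\pi,\qquad \widetilde b=Q_l^t\,(b\circ\pi)\,Q_l\ \text{ on }S_l .
\]
The traces of $W$ agree on the common faces, so $W\in H^1(B_2)$. If $\psi$ is
smooth and supported in $B_s$ with $s<2$, then $\psi\circ\pi_l^{-1}$ vanishes on
$S\setminus B_s$. So \eqref{slabeq} gives
\[
\int_{S_l\cap B_2}\widetilde b\,\nabla W\cdot\nabla\psi
=\int_{S\cap B_2}b\nabla w\cdot\nabla(\psi\circ\pi_l^{-1})=0 .
\]
Summing over $l$ shows that $\operatorname{div}(\widetilde b\,\nabla W)=0$ in
$B_2$. Since $Q_l^tQ_l=I$, we also have
\begin{equation}\label{point}
|\widetilde b(z)-I|=|b(\pi(z))-I|\le\tfrac14|z|^\alpha\le\tfrac12
\qquad\text{a.e. in }B_2 .
\end{equation}

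\emph{Comparison.} Let $E(s)=|B_s|^{-1/2}\|\nabla W\|_{L^2(B_s)}$. For
$0<s\le1$, let $H$ be the harmonic function in $B_s$ with $W-H\in H^1_0(B_s)$.
Testing the equations for $H$ and $W$ with $W-H$ gives
\[
\int_{B_s}|\nabla(W-H)|^2=\int_{B_s}(I-\widetilde b)\nabla W\cdot\nabla(W-H).
\]
By \eqref{point},
$\|\nabla(W-H)\|_{L^2(B_s)}\le s^\alpha\|\nabla W\|_{L^2(B_s)}$. The function
$|\nabla H|^2$ is subharmonic, so its mean over $B_{s/2}$ is at most its mean
over $B_s$. The latter is at most $E(s)^2$, by Dirichlet's principle. The
triangle inequality now gives
\[
E(s/2)\le(1+2^{n/2}s^\alpha)\,E(s).
\]
Since $W=w$ near $0$, it follows that
\[
|\nabla w(0)|=\lim_{k\to\infty}E(2^{-k})
\le E(1)\prod_{k=0}^\infty\big(1+2^{n/2}2^{-k\alpha}\big)\le CE(1).
\]
Finally, $E(1)\le C\|W\|_{L^2(B_2)}\le C\|w\|_{L^\infty}$ by Caccioppoli's
inequality, since $\frac12I\le\widetilde b\le\frac32I$.
\end{proof}

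\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $u$ is bounded. Fix $x_0\in\mathcal O(r/2)$ and put
\[
h=\eps+f+g,\qquad R=\sqrt{\eps+|x_0'|^2},\qquad
\sigma=\frac{r}{2\sqrt{r_0^{-1}+r^2}} .
\]
Since $\eps<1/r_0$, we have $R\le C$ and $\sigma R\le r/2$; also
$\sigma\le1/2$. If $|x'-x_0'|<\sigma R$, then $|x'|<r$ and
$R/2\le\sqrt{\eps+|x'|^2}\le3R/2$. For such $x'$, \eqref{fg} gives
\begin{equation}\label{h}
R^2/C\le h\le CR^2,\qquad|\nabla g|+|\nabla h|\le CR,\qquad|D^2g|+|D^2h|\le C .
\end{equation}

Let $S=\{0<y_1<R\}$. On the cylinder $Z=S\cap\{|y'|<\sigma\}$ define
\[
\Psi(y)=\Big(-\frac\eps2-g(x')+\frac{y_1}{R}h(x'),\ x'\Big),\qquad
x'=x_0'+Ry' .
\]
This is a diffeomorphism onto $\mathcal O(r)\cap\{|x'-x_0'|<\sigma R\}$, and
\[
D\Psi=RJ,\qquad
J=\begin{pmatrix}h/R^2&\ (-\nabla g+y_1\nabla h/R)^t\\0&I_{n-1}\end{pmatrix}.
\]
The nonzero first derivatives of the entries of $J$ with respect to $y$ are
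entries of $\nabla h/R$ and of $-RD^2g+y_1D^2h$. Hence \eqref{h} and
$0<y_1<R\le C$ give
\[
|J|+|J^{-1}|+|\nabla_yJ|+|D\Psi|\le C\qquad\text{in }Z .
\]
As $Z$ is convex, the symmetric matrix
\[
b=(\det J)\,J^{-1}(A\circ\Psi)(J^{-1})^t
\]
satisfies $b\ge I/C$ and $\|b\|_{C^\alpha(Z)}\le C$.

Let $w=u\circ\Psi$ and $y_0=\Psi^{-1}(x_0)$. Since $y_0'=0'$, we have
$S\cap B(y_0,\sigma)\subset Z$. Changing variables in \eqref{insulated} shows
that $w$ satisfies \eqref{slabeq} with $y_0$ as the origin. Since
$\nabla w=RJ^t(\nabla u)\circ\Psi$, Lemma \ref{slab} yields
\[
|\nabla u(x_0)|\le\frac CR|\nabla w(y_0)|
\le\frac CR\|u\|_{L^\infty(\mathcal O(r))}.\qedhere
\]
\end{proof}

\section{Appendix}

\noindent\textbf{The choice of $\delta$.}
Every positive $\delta<\min\{1/4,\,r_0/3,\,r_*/14\}$ satisfies \eqref{delta}.
Indeed, if $\eps_{ij}<2\delta$, then each point of $B(x^0_{ij},2\delta)$ is
within $3\delta<r_0$ of $D_i$, so this ball lies in $\Omega$. If it met a third
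inclusion, it would meet the boundaries of three inclusions. By \eqref{ball}
there would be three disjoint balls of radius $r_*$ whose centers $z_1,z_2,z_3$
are within $r_*+2\delta$ of $x^0_{ij}$. This is impossible, because it would
give
\[
12r_*^2\le\sum_{a<b}|z_a-z_b|^2\le3\sum_a|z_a-x^0_{ij}|^2
\le9(r_*+2\delta)^2<12r_*^2 .
\]

\medskip
\noindent\textbf{The weak formulation \eqref{weak}.}
Choose $\chi_k\in C_c^\infty(\Omega)$ equal to $1$ near $\overline D_k$ and to
$0$ near the other inclusions. Green's formula and the flux condition in
\eqref{perfect} give $\int_\Omega\nabla u\cdot\nabla\chi_k=0$. If
$\psi\in H^1_0(\Omega)$ equals $c_k$ on $D_k$ for each $k$, then
$\psi_0=\psi-\sum_kc_k\chi_k$ belongs to $H^1_0(\widetilde\Omega)$. Since $u$ is
harmonic in $\widetilde\Omega$, we have $\int\nabla u\cdot\nabla\psi_0=0$, and
\eqref{weak} follows.

\end{document}
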